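# Optimal traceability schemes and the exact alphabet threshold for traceability codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two problems on traitor tracing. First, for every strength and block size, we determine the maximum size of a Stinson–Wei traceability scheme on $v$ points asymptotically. For large $v$ satisfying natural divisibility conditions, we determine it exactly and describe all optimal schemes. Second, we prove that $q$-ary $k$-traceability codes of positive rate exist if and only if $q\ge k^2-\lfloor k/2\rfloor$. This completely answers a question of Barg and Kabatiansky and gives the Plotkin-type bound suggested by Blackburn, Etzion and Ng.

## 1. Introduction

Throughout, $k\ge2$ is the largest allowed size of a coalition.

### 1.1 Traceability schemes

Let $\mathcal B$ be a family of $w$-subsets, called *blocks*, of a $v$-set $X$. It is a **$k$-traceability scheme** [SW] if the following holds. Whenever $P\subseteq\mathcal B$ has at most $k$ members, $F$ is a $w$-subset of $\bigcup P$, and $B\in\mathcal B\setminus P$, some $B'\in P$ satisfies $|F\cap B'|>|F\cap B|$. The problem is to determine the maximum number $M_k(w,v)$ of blocks. Put
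$$t=\lceil w/k^2\rceil,\qquad \tau=t-1,\qquad m=k^2\tau+1,\qquad d=w-m\in\{0,\dots,k^2-1\}.$$

**Previous results.** Stinson and Wei [SW] proved $M_k(w,v)=O(v^{\lceil w/k\rceil})$, and Collins [Co] proved $M_k(w,v)\le\binom vt$. Gu and Miao [GM] showed that a $k$-traceability scheme is a $k^2$-cover-free family. They deduced
$$M_k(w,v)\le\frac{\binom vt-\binom{w-1}t}{\binom{w-1}{t-1}},$$
which is tight when $w\le k^2$. Using [EFF], they also obtained the bound (1) below for large $v$ in three cases: $d\le1$; $d<k^2/(2t^2)$; and $t=2$ with $d<\lceil2k^2/3\rceil$.

The same reduction gives the asymptotics in further cases, through the Frankl–Füredi theorem [FF] and known cases of the Erdős matching conjecture. It cannot solve the whole problem. When $k^2\mid w$, there are $k^2$-cover-free families of size $(1+o(1))\binom vt/\binom{w-1}{t-1}$ [FF].

A Steiner system $S(t,m,N)$ is a family of $m$-subsets of an $N$-set covering each $t$-subset exactly once.

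**Theorem 1.** *Let $k\ge2$, $w>k^2$ and $v\ge v_0(k,w)$. Then*
$$M_k(w,v)\le\binom{v-d}{t}\Big/\binom{m}{t}.\tag{1}$$
*A scheme attains this bound if and only if it is obtained by adding $d$ common points to every block of a Steiner system $S(t,m,v-d)$.*

By Keevash's theorem [Ke], $S(t,m,N)$ exists for all large $N$ such that $\binom{m-i}{t-i}\mid\binom{N-i}{t-i}$ for $0\le i<t$. So (1) is an equality whenever $N=v-d$ is large and satisfies these conditions. They hold when $N\equiv m\pmod{m!}$. Since $M_k(w,v)$ is nondecreasing in $v$, for all $v$ we get
$$M_k(w,v)=\binom vt\Big/\binom mt+O_{k,w}(v^{t-1}).$$
For example, when $w=2k^2$ the previous denominator $2k^2-1$ is replaced by $\binom{k^2+1}2$, a gain of a factor greater than $k^2/4$.

### 1.2 Traceability codes

For $x,y\in[q]^n$, let $\operatorname{agr}(x,y)$ be the number of coordinates in which they agree. A *descendant* of $P\subseteq[q]^n$ is a word that agrees in each coordinate with some member of $P$. A code $C\subseteq[q]^n$ is a **$k$-traceability code** [CFN] if the following holds. Whenever $P\subseteq C$ has at most $k$ members, $z$ is a descendant of $P$, and $y\in C\setminus P$, some $x\in P$ satisfies $\operatorname{agr}(z,x)>\operatorname{agr}(z,y)$. Let
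$$R_k(q)=\limsup_{n\to\infty}\frac1n\log_q\max|C|,$$
where the maximum is over such codes of length $n$.

**Previous results.** The rate is zero for $q\le k$ and positive for $q>k^2$. Barg and Kabatiansky [BK] asked what happens in between. Kabatiansky [Ka] proved $R_2(3)>0$. Blackburn, Etzion and Ng [BEN] proved $R_k(q)>0$ for $q\ge k^2-\lceil k/2\rceil+1$, and suggested that a "Plotkin bound" might forbid smaller alphabets. Chen [Ch] recently found the order of magnitude of $\max|C|$ for fixed $n$ and $q\to\infty$. His constant is superexponential in $n$, so that result does not bound the rate.

**Theorem 2.** *For all $k,q\ge2$, we have $R_k(q)>0$ if and only if*
$$q\ge q_k:=k^2-\lfloor k/2\rfloor.$$

The main new part is necessity, which raises the lower bound on the alphabet size from $k+1$ to $q_k$. Sufficiency is new for $q=q_k$ with $k\ge4$ even.

The preprint [GS] claims positive rate for every $q\ge k+1$. Theorem 2 shows that this is false for all $k\ge3$. The error is in the proof of Lemma 2.6 there: an outsider's agreement with the whole coalition on an inner block is estimated by the bound for one member, omitting a factor $k$.

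### 1.3 Method

Shangguan and Ge [SG] bounded the number of rows of a disjunct matrix as follows. The non-private pairs of a column contain no large matching. A matching theorem therefore gives many private pairs, and these can be counted. Private ("own") subsets go back to Erdős, Frankl and Füredi [EFF].

We prove Theorem 1 by this method. Applied to a whole block it falls short, because the matching number can be as large as $d$. The new step finds $s\le d/2$ such that deleting $d-s$ points leaves matching number at most $s$. This is exactly the range needed for the following result.

**Frankl's theorem** [Fr]. *If $N\ge(2s+1)t-s$, a family of $t$-subsets of an $N$-set with no $s+1$ pairwise disjoint members omits at least $\binom{N-s}t$ of the $t$-subsets.*

Our starting point is an inequality for the points of a user that are private with respect to a coalition (Lemma 3). For Theorem 2 we average the analogous count over a code. That argument needs no matching theorem. It uses Ramsey symmetrization, as in zero-rate list decoding [Bl, ABP].

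## 2. Private subsets of a block

Let $\mathcal B$ be a $k$-traceability scheme with $w>k^2$, so that $\tau\ge1$. A set is *private* if it lies in exactly one block. Taking $F=B$ in the definition shows that no block is covered by $k$ or fewer other blocks.

**Lemma 3.** *Let $B_0,\dots,B_k$ be distinct blocks. Put $U=B_0\cap(B_1\cup\dots\cup B_k)$ and $\mu(x)=|\{i\ge1:x\in B_i\}|$. Then $|B_0\setminus U|>\sum_{x\in U}(k-\mu(x))$. Equivalently,*
$$\sum_{x\in U}(k+1-\mu(x))\le w-1=k^2\tau+d.\tag{2}$$

*Proof.* Let $Q_i$ be the set of points of $B_i$ lying in none of the other $k$ blocks. Put $r_i=|Q_i|$, $U_i=B_i\setminus Q_i$ and $c_{ij}=|U_i\setminus B_j|$. We claim that for each $i$,
$$\sum_{j\ne i}\min(c_{ij},r_j)<r_i.\tag{3}$$
Otherwise, much as in [GM], choose $E_j\subseteq Q_j$ for $j\ne i$ with $|E_j|\le c_{ij}$ and $\sum_j|E_j|=r_i$. Then $F=U_i\cup\bigcup_jE_j$ is a $w$-subset of $\bigcup_{j\ne i}B_j$. For every $j\ne i$,
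$$|F\cap B_j|=|U_i|-c_{ij}+|E_j|\le|U_i|=|F\cap B_i|,$$
which contradicts traceability.

Choose $a$ with $r_a$ minimal. Then (3) gives $\sum_{j\ne a}c_{aj}<r_a$. As $c_{aa}=0$, for all $i\ne j$ we have
$$|B_i\cap B_j|\ge|U_a|-c_{ai}-c_{aj}>w-2r_a.$$
Hence $c_{ij}+r_i=|B_i\setminus B_j|<2r_a\le r_i+r_j$, so $c_{ij}<r_j$. Now (3) for $i=0$ reads $\sum_{j\ge1}c_{0j}<r_0$, which is the assertion. ∎

For the rest of this section, **fix a block $B$ with no private $\tau$-subset**. An *overlap* is a set $B\cap B'$, where $B'$ is another block. Every subset of $B$ of size at most $\tau$ lies in an overlap. In a tuple of overlaps, the *own part* of a member is the set of its points lying in no other member.

If $k$ overlaps have nonempty own parts, they come from distinct blocks, so (2) applies. Each own point contributes $k$ to its left side. Since $k^2t\ge w$,
$$\text{no $k$ overlaps all have own parts of size at least $t$.}\tag{4}$$

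For $Y\subseteq B$ define the *excess*
$$\operatorname{ex}(Y)=\max\big(|Y\cap(A_1\cup\dots\cup A_j)|-j\tau\big),$$
where the maximum is over all $j\ge0$ and all overlaps $A_1,\dots,A_j$. It is nonnegative and monotone in $Y$. Also:

* **(a)** $Y$ contains at most $\operatorname{ex}(Y)$ pairwise disjoint non-private $t$-sets, because each such set lies in an overlap.
* **(b)** The maximum is attained with $j\le k-1$. Indeed, in a maximizer with $j$ minimal, every own part has at least $t$ points, so (4) applies.

Put $e=\operatorname{ex}(B)$. Call a $k$-tuple of overlaps *optimal* if its union has $k\tau+e$ points, the largest number allowed by the definition of $e$.

Optimal tuples exist. Start from a maximizer as in (b), and add overlaps that each cover at least $\tau$ new points until there are $k$ of them. This is possible because $k$ overlaps cannot cover $B$.

In an optimal tuple every own part has at least $\tau$ points, since $k-1$ overlaps cover at most $(k-1)\tau+e$ points. Select $\tau$ own points from each member. They contribute $k^2\tau$ to (2). The remaining $e$ points include the common intersection $K$ of the tuple. Points of $K$ contribute $1$ each, and the others contribute at least $2$. Therefore every optimal tuple satisfies
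$$2e-d\le|K|\le e.\tag{5}$$
In particular $e\le d$. Put $s=\min(e,d-e)$.

**Lemma 4.** *There is $Y\subseteq B$ with $|Y|=m+s$ and $\operatorname{ex}(Y)\le s$.*

*Proof.* If $s=e$, any $Y$ of this size works. So assume $s=d-e<e$.

Take an optimal tuple $A_1,\dots,A_k$ with union $U$. By (4) we may assume that the own part of $A_k$ has exactly $\tau$ points. Let $Z$ be the set of points lying in at least two of the $A_i$. Then $|Z|\le e$, so $|B\setminus Z|\ge m+s$. It suffices to prove $\operatorname{ex}(B\setminus Z)\le s$.

*Claim. If an overlap $A$ contains a $\tau$-set $S\subseteq B\setminus U$, then $|A\cap Z|\ge2e-d$.*

The tuple $A_1,\dots,A_{k-1},A$ is optimal. If $k\ge3$, its common intersection lies in $A\cap A_1\cap A_2\subseteq A\cap Z$, and (5) proves the claim.

If $k=2$, then $Z=A_1\cap A_2$, and optimality gives $A\setminus A_1=S$. Put $Z'=A_1\cap A$. By (5), both $Z$ and $Z'$ have at least $2e-d$ points. Applying (2) to the distinct overlaps $A_2,A$ gives
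$$4\tau+2|Z\triangle Z'|=2|A_2\triangle A|\le4\tau+d\le4\tau+3.$$
Thus $|Z\triangle Z'|\le1$, so one of $Z,Z'$ contains the other. Hence $|Z\cap Z'|\ge2e-d$, which proves the claim.

Suppose $\operatorname{ex}(B\setminus Z)\ge s+1$. By (b), some $j\le k-1$ overlaps cover a set $V\subseteq B\setminus Z$ of exactly $j\tau+s+1$ points. Since $k^2\ge2k$,
$$|U\cup V|\le(2k-1)\tau+d+1\le w-\tau.$$
Choose a $\tau$-set $S\subseteq B\setminus(U\cup V)$ and an overlap $A\supseteq S$. The $j$ overlaps together with $A$ cover the disjoint sets $V$, $S$ and $A\cap Z$. Their total size is at least
$$(j+1)\tau+s+1+2e-d=(j+1)\tau+e+1.$$
This contradicts the definition of $e$. ∎

**Lemma 5.** *The block $B$ has at least $\binom mt$ private $t$-subsets. If it has exactly $\binom mt$, then $B=B^*\sqcup D_B$ with $|B^*|=m$ and $|D_B|=d$, and:*

1. *the private $t$-subsets of $B$ are exactly the $t$-subsets of $B^*$;*
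2. *if $S\subseteq B^*$ is a $\tau$-set and $B'\ne B$ is a block containing $S$, then $B\cap B'=S\cup D_B$.*

*Proof.* Take $Y$ from Lemma 4. As $2s+1\le d+1\le k^2$,
$$|Y|=k^2\tau+1+s\ge(2s+1)t-s.$$
By (a) and Frankl's theorem, $Y$ contains at least $\binom mt$ private $t$-sets.

Suppose $B$ has exactly this many. Then all of them lie in $Y$. Moreover, $Y$ contains $s$ disjoint non-private $t$-sets, since otherwise Frankl's theorem with $s-1$ gives $\binom{m+1}t$ private ones. Because $|Y|\ge d\tau+s$, we can extend this matching by $d-s$ further $t$-sets, each containing one point of $B\setminus Y$. These sets are non-private too. By (a), $e\ge d$. Hence $e=d$ and $s=0$, and part 1 holds with $B^*=Y$.

By part 1, each overlap has at most $\tau$ points in $B^*$. An optimal tuple covers $k\tau+d$ points, so its members meet $B^*$ in disjoint $\tau$-sets. Its common intersection therefore lies in $D_B$, and equals $D_B$ by (5). Thus each member of an optimal tuple consists of $D_B$ and a $\tau$-subset of $B^*$.

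Suppose $S'\cup D_B$ is an overlap of this form, and let $S\subseteq B^*\setminus S'$ be a $\tau$-set. Every overlap $A\supseteq S$ belongs to an optimal tuple: take $A$, $S'\cup D_B$, and overlaps containing $k-2$ further disjoint $\tau$-subsets of $B^*$. So $A=S\cup D_B$. If instead $S$ meets $S'$, apply this argument twice, passing through a $\tau$-subset of $B^*$ disjoint from both. Such a subset exists because $m\ge3\tau$. This proves part 2. ∎

## 3. Proof of Theorem 1

**Construction** (see [SW, GM]). Add a fixed $d$-set $D$ to every block of an $S(t,m,v-d)$. Let $F$ be a $w$-set covered by a coalition of at most $k$ blocks. Then $|F\setminus D|\ge k^2\tau+1$, so some member of the coalition contains more than $k\tau$ points of $F\setminus D$. A block outside the coalition contains at most $k\tau$ of them. All blocks contain $F\cap D$. So this is a $k$-traceability scheme, and it attains (1).

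**An expansion estimate.** Split the $\tau$-subsets of an $N$-set into two families $\mathcal L$ and $\mathcal S$. Call a $t$-set *mixed* if it contains a member of each. Then
$$\#\{\text{mixed $t$-sets}\}\ge\frac N{t^2}\min(|\mathcal L|,|\mathcal S|).\tag{6}$$
Indeed, the Johnson graph joins two $\tau$-sets when their union is a $t$-set, and its smallest nonzero Laplacian eigenvalue is $N$ [BH]. So the number of edges between the two families is at least
$$N|\mathcal L||\mathcal S|\Big/\binom N\tau\ge\frac N2\min(|\mathcal L|,|\mathcal S|).$$
Each $t$-set accounts for at most $t^2/2$ edges, which gives (6).

**Upper bound.** Put $b=\binom mt$ and $\eta=1/(b+1)$. Let $v$ be large and assume $b|\mathcal B|\ge\binom{v-d}t$. We show that $\mathcal B$ arises from the construction.

Call a block *tight* if it has no private $\tau$-subset and exactly $b$ private $t$-subsets. Each block distributes total weight $b$ among $t$-subsets of $X$:

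* A block with no private $\tau$-subset divides it equally among its private $t$-subsets.
* Any other block $B$ chooses a private $\tau$-subset $S$ and divides the weight equally among the sets $S\cup\{x\}$ with $x\notin B$.

Sets receiving weight by the second rule lie in no block. Each receives weight from at most $t$ blocks, in total at most $tb/(v-w)\le1-\eta$. By Lemma 5, a $t$-set therefore has weight $1$ if it lies in $B^*$ for a tight block $B$, and weight at most $1-\eta$ otherwise. A $t$-set lying in two blocks has weight $0$. The total weight is $b|\mathcal B|$, so the number of $t$-sets of weight less than $1$ is at most
$$\eta^{-1}\left(\binom vt-\binom{v-d}t\right)=O(v^{t-1}).\tag{7}$$

Give a $\tau$-set $S$ the *colour* $D_B$ if $S\subseteq B^*$ for a tight block $B$. This is well defined by Lemma 5(2). Partition the $\tau$-sets into colour classes, treating each uncoloured set as a singleton class. All $\tau$-subsets of a $t$-set of weight $1$ belong to one class.

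Some class contains more than two thirds of all $\tau$-sets. Otherwise some union of classes would contain between one third and two thirds of them. Then (6) would give $\Omega(v^t)$ sets of weight less than $1$, contrary to (7).

Let $\mathcal L$ be this class and $D$ its colour. All members of $\mathcal L$ avoid $D$. Put $\mathcal S=\binom{X\setminus D}\tau\setminus\mathcal L$, so that $|\mathcal S|\le|\mathcal L|$. By (6), the total weight of the $t$-subsets of $X\setminus D$ is at most
$$\binom{v-d}t-\frac{\eta(v-d)}{t^2}|\mathcal S|.$$

Each $t$-set meeting $D$ lies in $D\cup S$ for some $\tau$-set $S\subseteq X\setminus D$. If $S\in\mathcal L$, then $S$ is not private. By Lemma 5(2), $D\cup S$ then lies in two blocks, so the $t$-set has weight $0$. Hence the $t$-sets meeting $D$ have total weight at most $2^{d+\tau}|\mathcal S|$. Altogether,
$$\binom{v-d}t\le b|\mathcal B|\le\binom{v-d}t-\left(\frac{\eta(v-d)}{t^2}-2^{d+\tau}\right)|\mathcal S|.$$

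For large $v$ this forces $\mathcal S=\emptyset$ and equality throughout. Every $t$-subset of $X\setminus D$ has weight $1$, and all other $t$-sets have weight $0$. Consequently every block is tight with $D_B=D$, and the sets $B^*$ form an $S(t,m,v-d)$. ∎

## 4. Counting private symbols

For symbols $a_0,\dots,a_k\in[q]$, put $\mu(a)=|\{i\ge1:a_i=a\}|$ and $\mu_{\min}=\min_{i\ge1}\mu(a_i)$. In analogy with Lemma 3, define the *score*
$$g(a_0;a_1,\dots,a_k)=\begin{cases}\mu_{\min}&\text{if }\mu(a_0)=0\quad(a_0\text{ is private}),\\ \mu(a_0)-k&\text{otherwise.}\end{cases}$$
Then
$$g=\min_{z\in\{a_1,\dots,a_k\}}\ \sum_{i=1}^k\big(\mathbf 1[z=a_i]-\mathbf 1[z=a_0]\big).\tag{8}$$
For a probability distribution $p$ on $[q]$, let $G(p)=\mathbb E\,g$, where the $a_i$ are independent with law $p$. Let $u$ be the uniform distribution.

**Lemma 6.** *If $q\ge q_k$, then $G(u)>0$. If $k\ge3$ and $q=q_k-1$, then $G(u)<0$.*

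*Proof.* We have $g=\mu(a_0)-k+(k+\mu_{\min})\mathbf 1[\mu(a_0)=0]$. Taking expectations gives
$$G(u)=\rho-(1-1/q)\Delta,$$
where
$$\Delta=k-(k+1)(1-1/q)^{k-1},\qquad \rho=\mathbb E\big[(\mu_{\min}-1)\mathbf 1[\mu(a_0)=0]\big].$$
Note that $0<\rho\le(1-1/q)\,\mathbb E(\mu_{\min}-1)$. Also $\Delta=k(1-\exp(-\theta))$, where
$$\theta=(k-1)\ln\frac q{q-1}-\ln\frac{k+1}k=2(k-1)\operatorname{artanh}\frac1{2q-1}-2\operatorname{artanh}\frac1{2k+1}.$$

If $q\ge q_k$, then $2q-1\ge(k-1)(2k+1)$. Convexity of $\operatorname{artanh}$ on $[0,1)$ gives $\theta\le0$. Hence $\Delta\le0$ and $G(u)>0$.

Now let $q=q_k-1$. It suffices to show $\mathbb E(\mu_{\min}-1)<\Delta$. The first two cases are direct:

| $k$ | $q$ | $\mathbb E(\mu_{\min}-1)$ | $\Delta$ |
|---|---|---|---|
| 3 | 7 | $2/49$ | $3/49$ |
| 4 | 13 | $39/2197$ | $148/2197$ |

Let $k\ge5$. We have $2q-1\le(k-1)(2k+1)-1<2k^2$. The inequalities $x\le\operatorname{artanh}x\le x+\frac{x^3}{3(1-x^2)}$ give
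$$\theta\ge\frac2{2k+1}\left(\frac1{2k^2}-\frac1{12k^2}\right)\ge\frac1{3k^3}.$$
Therefore
$$\Delta\ge\frac{k\theta}{1+\theta}\ge\frac k{3k^3+1}>k^{-3}.$$

On the other hand,
$$\mu_{\min}-1\le\sum_{j=2}^k\mathbf 1[a_1=a_j,\ \mu_{\min}\ge2].$$
Suppose the $j$th event occurs. Let $i'$ be the least index in $[k]\setminus\{1,j\}$. Then $a_{i'}=a_{j'}$ for some $j'\in[k]\setminus\{i'\}$. Let $i''$ be the least index in $[k]\setminus\{1,j,i',j'\}$. Then $a_{i''}=a_{j''}$ for some $j''\in[k]\setminus\{i''\}$.

There are at most $(k-1)^3$ choices of $(j,j',j'')$. For each choice the three equalities hold with probability $q^{-3}$, because each involves a new index. Since $q\ge k(k-1)$, we obtain $\mathbb E(\mu_{\min}-1)\le k^{-3}<\Delta$. ∎

Next we show that biased distributions do not help.

**Lemma 7.** *Let $k\ge3$ and $q=q_k-1$. Then $G(p)\le0$ for every $p$, with equality only for point masses.*

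*Proof.* The *shape* of $(a_0,\dots,a_k)$ is the partition $\lambda$ of $k+1$ given by its symbol multiplicities. Let $P_\lambda(p)$ be the probability of shape $\lambda$. Let $\sigma_\lambda$ be the sum of the scores over the $k+1$ choices of the entry playing the role of $a_0$. By symmetry,
$$(k+1)G(p)=\sum_\lambda\sigma_\lambda P_\lambda(p).$$

We claim that $\sigma_\lambda\le0$ unless all entries are distinct. A part of size $h\ge2$ contributes $-h(k+1-h)\le0$, so only singleton parts contribute positively. Assume some part has size at least $2$.

* If there is exactly one singleton, it contributes the size $h$ of the smallest other part. That part contributes at most $-h$.
* If there are $r\ge2$ singletons, they contribute $r$ in total. Any part of size at least $2$ contributes at most $-2r$.

This proves the claim.

As $q\ge k+1$, we may pad each $\lambda$ with zeros to length $q$. With $0^0=1$, define
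$$[\lambda](p)=\frac1{q!}\sum_{\pi\in S_q}\prod_{i=1}^qp_{\pi(i)}^{\lambda_i}.$$
Then $P_\lambda(p)=q^{k+1}P_\lambda(u)\,[\lambda](p)$. Every $\lambda$ majorizes $(1^{k+1})$, so Muirhead's inequality gives $[\lambda](p)\ge[1^{k+1}](p)$. Together with the claim, this yields
$$G(p)\le q^{k+1}\,[1^{k+1}](p)\,G(u)\le0.$$

If the support of $p$ has at least $k+1$ elements, the last inequality is strict by Lemma 6. If the support has between $2$ and $k$ elements, the all-distinct shape has probability zero, while the shape $(k-1,2)$ has positive probability and negative $\sigma_\lambda$. So again $G(p)<0$. ∎

## 5. Proof of Theorem 2

### Existence

We use random coding, as in [Ka, BEN], with the exact score. Let $q\ge q_k$. Call a tuple of words $(x^0,\dots,x^k)$ *bad* if
$$\sum_{c=1}^ng(x^0_c;x^1_c,\dots,x^k_c)\le0.$$
By Lemma 6 and Hoeffding's inequality, independent uniform words form a bad tuple with probability at most $\exp(-\beta n)$, for some $\beta=\beta(k,q)>0$.

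Choose $M=\lfloor\exp(\beta n/(2k))\rfloor$ words independently. The expected number of bad tuples with distinct indices is at most $M^{k+1}\exp(-\beta n)=o(M)$. So for large $n$, some outcome leaves at least $M/2$ words after deleting one word from each bad tuple. These words are distinct, since a tuple with $x^0=x^1$ is bad.

Given a coalition and an outsider $x^0$, enlarge the coalition to $k$ words $x^1,\dots,x^k$ other than $x^0$. By (8), every descendant $z$ satisfies
$$\sum_{i=1}^k\big(\operatorname{agr}(z,x^i)-\operatorname{agr}(z,x^0)\big)>0.$$
Thus the remaining words form a $k$-traceability code, and $R_k(q)>0$.

### Nonexistence

A code remains a traceability code over any larger alphabet, so it suffices to treat $q=q_k-1$.

If $k=2$, then $q=2$. The majority word of three binary words is a descendant of any two of them. Taking as outsider one of the three that is closest to it violates traceability. So $|C|\le2$.

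For $k\ge3$ we prove the following Plotkin-type bound.

**Proposition 8.** *Let $k\ge3$, $q=q_k-1$ and $0<\delta<1$. There is $L=L(k,\delta)$ such that, for all large $n$, every $k$-traceability code in $[q]^n$ with minimum distance at least $\delta n$ has at most $L$ words.*

*Proof.* By Lemma 7 and compactness, there is $\gamma>0$ such that $G(p)\le-\gamma$ whenever $1-\|p\|_2^2\ge\delta/4$. Fix an integer $\ell\ge2$ with
$$\frac1\ell+2k\sqrt{q/\ell}<\frac{\gamma\delta}{4k}.\tag{9}$$
Let $n>k\ell^2$, and let $C$ be a code as in the statement.

*The attack.* Given symbols $a_0,\dots,a_k$, define a random symbol $\zeta$ as follows. If $\mu(a_0)>0$, put $\zeta=a_0$. Otherwise choose $\zeta$ uniformly among the symbols $a$ with $\mu(a)=\mu_{\min}$. For $i\in[k]$ put
$$g_i(a_0;a_1,\dots,a_k)=\Pr(\zeta=a_i)-\Pr(\zeta=a_0).$$
Then $|g_i|\le1$ and $\sum_ig_i=g$. The rule is symmetric in $a_1,\dots,a_k$. Hence $\mathbb E\,g_i=G(p)/k$ when all the symbols are independent with law $p$.

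Order $C$ arbitrarily. For codewords $x^0<\dots<x^k$, apply the rule independently in each coordinate. This gives a random descendant $z$ of $\{x^1,\dots,x^k\}$. We claim that some $i\in[k]$ satisfies
$$\frac1n\sum_{c=1}^ng_i(x^0_c;x^1_c,\dots,x^k_c)\ge-\frac1\ell.\tag{10}$$
Otherwise each difference $\operatorname{agr}(z,x^i)-\operatorname{agr}(z,x^0)$ has mean less than $-n/\ell$ and variance at most $n$. By Chebyshev's inequality, all $k$ differences are nonpositive with probability at least $1-k\ell^2/n>0$. This contradicts traceability.

*Symmetrization.* Colour each $(k+1)$-subset of $C$ by an index $i$ satisfying (10). Colour each pair $\{x,y\}$ by $\lfloor\ell\operatorname{agr}(x,y)/n\rfloor$. Suppose $|C|$ exceeds a suitable constant $L$ depending only on $k$ and $\ell$. Two applications of Ramsey's theorem then give $(k+1)\ell$ codewords on which both colourings are constant. So one index $i$ works for all their increasing tuples, and all their pairwise agreements lie in an interval $[\alpha n,(\alpha+1/\ell)n]$ with $\alpha\ge0$.

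Split these words into consecutive groups $C_0<\dots<C_k$ of size $\ell$. Let $p_{j,c}$ be the distribution of coordinate $c$ of a uniformly chosen word of $C_j$. The quantity $\frac1n\sum_c\langle p_{j,c},p_{j',c}\rangle$ is the mean of $\operatorname{agr}/n$ over $C_j\times C_{j'}$. It is at least $\alpha$ if $j\ne j'$, and at most $\alpha+2/\ell$ if $j=j'$. Therefore $\frac1n\sum_c\|p_{j,c}-p_{0,c}\|_2^2\le4/\ell$. By Cauchy–Schwarz,
$$\frac1n\sum_c\|p_{j,c}-p_{0,c}\|_1\le2\sqrt{q/\ell}.\tag{11}$$

*Averaging.* Average (10) over $C_0\times\dots\times C_k$. In coordinate $c$ the symbols are independent, with laws $p_{0,c},\dots,p_{k,c}$. Replace these laws by $p_{0,c}$ one at a time. By (11) and $|g_i|\le1$,
$$-\frac1\ell\le\frac1{kn}\sum_cG(p_{0,c})+2k\sqrt{q/\ell}.\tag{12}$$

The distance assumption gives
$$\frac1n\sum_c\big(1-\|p_{0,c}\|_2^2\big)\ge\delta(1-1/\ell)\ge\delta/2.$$
So at least $\delta n/4$ coordinates have $1-\|p_{0,c}\|_2^2\ge\delta/4$. Since $G\le0$ everywhere, $\frac1n\sum_cG(p_{0,c})\le-\gamma\delta/4$. Now (12) contradicts (9). ∎

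Finally, let $C\subseteq[q]^n$ be any $k$-traceability code, and fix $0<\delta<1/2$. A maximal subcode with minimum distance at least $\delta n$ is again a $k$-traceability code. For large $n$ it has at most $L$ words. By maximality, the Hamming balls of radius $\delta n$ around these words cover $C$. Hence
$$|C|\le L\,q^{H_q(\delta)n},$$
where $H_q$ is the $q$-ary entropy function. Thus $R_k(q)\le H_q(\delta)$, and letting $\delta\to0$ gives $R_k(q)=0$. This proves Theorem 2. ∎
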